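# A supermartingale proof of Bruère's recurrence criterion for homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruère proved that a Zariski-dense random walk on an algebraic homogeneous space of a real semisimple group is either uniformly recurrent or transient from every point, and determined which case occurs. We give a short proof of the full theorem. The centred case is settled by one Taylor expansion, applied to smoothed versions of $|z|^{-1/2}$ and $\log|z|-|z|^{-1/2}$. The only limit theorem for random matrices that we use is the law of large numbers.

## 1. The theorem, and what is new

Let $G$ be the group of real points of a connected semisimple linear algebraic group over $\mathbb R$, or its identity component. Fix an Iwasawa decomposition $G=KAN$, with $A=\exp\mathfrak a$. Let $M$ be the centraliser of $A$ in $K$, and let $\mathcal F=G/MAN$ be the flag variety, with base point $\eta_*$. The Iwasawa cocycle $\sigma:G\times\mathcal F\to\mathfrak a$ is defined by
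$$gk\in K\exp\big(\sigma(g,k\eta_*)\big)N\qquad(g\in G,\ k\in K).$$
It is continuous, and $\sigma(gh,\eta)=\sigma(g,h\eta)+\sigma(h,\eta)$.

Let $\mu$ be a probability measure on $G$ whose support generates a Zariski-dense semigroup $\Gamma$. Assume that $\int\|g\|^a\,d\mu(g)<\infty$ for some $a>0$, the norm being taken in a faithful representation. Let $\nu$ be the $\mu$-stationary probability measure on $\mathcal F$. The Lyapunov vector is $\sigma_\mu=\iint\sigma\,d\mu\,d\nu$. Throughout, $b,b_1,b_2,\dots$ are independent with law $\mu$, and $g_n=b_n\cdots b_1$.

**Theorem** (Bruère [Br]). *Let $H$ be an algebraic subgroup of $G$, and let $X=G/H$. Consider the condition*

$(*)$ *$H$ contains a conjugate of $A'N$, where $A'$ is a subgroup of $A$ of codimension at most $2$ whose Lie algebra contains $\sigma_\mu$.*

*If $(*)$ holds, the walk is uniformly recurrent: there is a compact set $\Omega\subset X$ such that, for every $x\in X$, almost surely $g_nx\in\Omega$ for infinitely many $n$.*

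*If $(*)$ fails, the walk is transient: for every $x\in X$, almost surely $g_nx$ eventually leaves every compact set.*

This contains both the dichotomy theorem and the recurrence criterion of [Br].

### Previous work

The only proof I know is Bruère's. It reduces the problem to the image $\bar\sigma$ of $\sigma$ in a $d$-dimensional quotient of $\mathfrak a$, and then treats each case by a different method.

| Case | Tools in [Br] | Tools here |
|---|---|---|
| Nonzero drift | A large deviation estimate | The law of large numbers |
| Zero drift, $d\ge3$ | Analytic perturbation of transfer operators; their spectral radius at all imaginary parameters; Fourier inversion | Estimate (4) below |
| Zero drift, $d\le2$, almost every flag | The central limit theorem; an invertible extension; the Conze–Schmidt theorem | The same estimate |
| Every starting point, one compact set | Ergodicity of an infinite-measure skew product, by Guivarc'h's exactness method; comparison with the Cartan projection | No further argument |

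The other standard approach to recurrence of such cocycles combines a local limit theorem with the Kochen–Stone lemma; see Hervé–Pène [HP] and the references there. For $\sigma$, the local limit theorem [BQ, Part IV] itself rests on the spectral theory in the second row.

### What is new

The new contribution is the proof. Proposition 1, which is elementary, replaces the last three rows of the table. Uniformity is automatic, because its drift inequality holds at every point outside one fixed compact set. We never need aperiodicity of $\bar\sigma$ or density of its trajectories.

To apply Proposition 1 we need two known properties of $\sigma$, Lemmas 3 and 4. Stronger statements are quoted without proof in [Br]. We prove both lemmas, so that our only specialised inputs are the classical facts listed in §3.

The Lyapunov function method goes back to Foster and Lamperti [La]. Centring by a Poisson equation is due to Gordin and Lifšic [GL]. Adding a corrector to a test function is a standard device in homogenisation [PSV], and is used for walks on half-strips in [Lo]. Further credits accompany the lemmas.

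## 2. Pólya's theorem with an internal state

This section uses nothing about $G$ and $\mathcal F$ except that the action is measurable.

**Proposition 1.** *Let $d\geq1$. Let $\xi:G\times\mathcal F\to\mathbb R^d$ be measurable, and let $B$ be a bounded measurable map from $\mathcal F$ to the $d\times d$ matrices. Assume that $\sup_\eta\mathbb E|\xi(b,\eta)|^6<\infty$ and that, for every $\eta$,*
$$\mathbb E\,\xi(b,\eta)=0,\qquad \mathbb E\big[\xi(b,\eta)\xi(b,\eta)^{\mathsf T}+B(b\eta)-B(\eta)\big]=I.\tag{1}$$
*Consider the Markov chain $\eta_n=b_n\eta_{n-1}$, $z_n=z_{n-1}+\xi(b_n,\eta_{n-1})$.*

*(a) If $d\ge3$, then from every starting point, $|z_n|\to\infty$ almost surely.*

*(b) If $d\le2$, there is $r>0$ such that from every starting point, almost surely $|z_n|\le r$ infinitely often.*

**Proof.** For $R\ge1$ put $w(z)=(R^2+|z|^2)^{1/2}$. Differentiating gives
$$\Delta w^{-1/2}=\frac{5-2d}{4}\,w^{-5/2}-\frac54R^2w^{-9/2},\qquad \Delta\log w=(d-2)\,w^{-2}+2R^2w^{-4}.\tag{2}$$
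Set
$$f=\begin{cases}w^{-1/2}&\text{if }d\ge3,\\ \log w-w^{-1/2}&\text{if }d\le2,\end{cases}\qquad F(\eta,z)=f(z)+\tfrac12\operatorname{tr}\big(B(\eta)D^2f(z)\big).$$

The derivatives of $w^{-1/2}$ and $\log w$ are homogeneous in $(R,z)$, and $w\geq1$. Hence $D^2f=O(w^{-2})$ and $D^3f=O(w^{-3})$, with constants independent of $R$. In particular $F-f$ is bounded.

Since $w$ is $1$-Lipschitz and at least $1$, we have $w(z)\le(1+|u|)\,w(z+u)$ for all $u$. So, writing $\xi=\xi(b,\eta)$, we have $D^3f=O\big((1+|\xi|)^3w(z)^{-3}\big)$ on the segment $[z,z+\xi]$. Taylor's formula for $f$ and the mean value inequality for $D^2f$ now give
$$
\begin{aligned}
F(b\eta,z+\xi)-F(\eta,z)={}&Df(z)\,\xi+\tfrac12\operatorname{tr}\Big(\big(\xi\xi^{\mathsf T}+B(b\eta)-B(\eta)\big)D^2f(z)\Big)\\
&+O\big((1+|\xi|)^6w(z)^{-3}\big).
\end{aligned}\tag{3}
$$
Take expectations and use (1). With a constant $C$ independent of $R$, $\eta$ and $z$,
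$$\mathcal LF(\eta,z):=\mathbb EF(b\eta,z+\xi)-F(\eta,z)\le\tfrac12\Delta f(z)+C\,w(z)^{-3}.\tag{4}$$

(a) By (2), $\Delta f\le-\frac14w^{-5/2}$. Since $w\ge R$, choosing $R$ large makes $\mathcal LF\le-\frac1{16}w^{-5/2}$ everywhere. The function $F$ is bounded, so summing along the chain gives
$$\mathbb E\sum_{n\ge0}w(z_n)^{-5/2}\le32\sup|F|<\infty.$$
Hence $|z_n|\to\infty$ almost surely.

(b) Take $R=1$. By (2), $\Delta f\le-\frac14w^{-5/2}+4w^{-4}$. So there is $r$ such that $\mathcal LF\le-\frac1{16}w^{-5/2}$ whenever $|z|>r$. Fix any starting point and any $k\geq0$, and let $T=\inf\{n\ge k:|z_n|\le r\}$. Then
$$F(\eta_{n\wedge T},z_{n\wedge T})+\frac1{16}\sum_{k\le j<n\wedge T}w(z_j)^{-5/2}\qquad(n\ge k)$$
is a supermartingale. Both of its terms are bounded below, because $F=\log w+O(1)$. It therefore converges almost surely to a finite limit, and both terms stay bounded.

On the event $T=\infty$, boundedness of the first term says that $(z_n)$ is bounded, while boundedness of the second says that $|z_n|\to\infty$. Thus $T<\infty$ almost surely. Since $k$ is arbitrary, (b) follows. ∎

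## 3. The classical facts used

The theorem is trivial for compact $G$, so assume $G$ is noncompact. Let $\Pi\subset\mathfrak a^*$ be the set of simple restricted roots. Let $\kappa$ be the Cartan projection, so that $g\in Ke^{\kappa(g)}K$ with $\kappa(g)$ in the closed Weyl chamber. Representations are real and algebraic, and weights are weights of $\mathfrak a$.

**(A) Highest weights** [BQ, Chapters 6 and 8]. Every representation is a direct sum of irreducible ones. An irreducible representation $V$ has a $K$-invariant inner product for which the weight spaces are orthogonal. It has a highest weight $\chi$, whose weight space is the space $V^N$ of $N$-fixed vectors. Every other weight is $\chi$ minus a nonempty sum of simple roots.

**(B) Chevalley's theorem** [Bo, Theorem 5.1]. An algebraic subgroup is the stabiliser of a line in some representation.

**(C) Tits's representations** [BQ, Lemma 6.32]. For each $\alpha\in\Pi$ there is an irreducible representation $V_\alpha$ with the following properties. Its highest weight $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$, and $V_\alpha^N$ is spanned by one unit vector $v_\alpha$. Its other weights are $\chi_\alpha-\alpha$ and weights obtained from this one by subtracting simple roots. The $\chi_\alpha$ form a basis of $\mathfrak a^*$, and $g\eta_*\mapsto(\mathbb Rgv_\alpha)_\alpha$ embeds $\mathcal F$ in $\prod_\alpha\mathbb P(V_\alpha)$.

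**(D) Loxodromic elements** (Benoist–Labourie, Prasad; [BQ, Theorem 6.36]). The semigroup $\Gamma$ contains a conjugate of some $\gamma=me^Y$, where $m\in M$, $Y\in\mathfrak a$ and $\alpha(Y)>0$ for all $\alpha\in\Pi$.

**(E) The law of large numbers** (Furstenberg, Guivarc'h–Raugi, Goldsheid–Margulis; [BQ, Theorems 4.28 and 10.9]). We have $\kappa(g_n)/n\to\sigma_\mu$ almost surely and in $L^1$, and $\alpha(\sigma_\mu)>0$ for all $\alpha\in\Pi$. Let $v$ be a unit vector in an irreducible representation of highest weight $\chi$. Then $\frac1n\log\|g_nv\|\to\chi(\sigma_\mu)$ almost surely, and in $L^1$ uniformly in $v$.

Conjugating $\mu$ by an element of $G$ conjugates the walk by a homeomorphism of $X$. By (C) and (E), it does not change $\sigma_\mu$. **We therefore assume that $\gamma\in\Gamma$.**

For $\eta=k\eta_*$ with $k\in K$, put $v_\alpha(\eta)=kv_\alpha$. This unit vector is defined up to sign, and the definition of $\sigma$ gives
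$$\chi_\alpha(\sigma(g,\eta))=\log\|gv_\alpha(\eta)\|.\tag{5}$$

## 4. From the homogeneous space to the cocycle

Put $\mathfrak a_H=\mathfrak a\cap\operatorname{Lie}H$, and denote projection to $\mathfrak a/\mathfrak a_H$ by a bar. Part (a) of the next lemma follows Bruère's idea of using Chevalley's theorem. The same representation gives part (b), so no structure theory of $H$ is needed.

**Lemma 2.** *(a) If $H$ contains no conjugate of $N$, the walk is transient.*

*(b) If $N\subset H$, then $\tau(gH)=\bar\sigma(g,\eta_*)$ defines a continuous proper map $\tau:X\to\mathfrak a/\mathfrak a_H$.*

**Proof.** By (B), $H$ is the stabiliser of a line $\mathbb Ry$ in a representation $W$. Write $W=\bigoplus W_i$ and $y=\sum y_i$, with $W_i$ irreducible of highest weight $\omega_i$. Discard the summands with $y_i=0$, and give $W$ the orthogonal sum of the inner products in (A).

(a) Fix $x=gH$, and write $g_n=k_ne^{\kappa(g_n)}k_n'$ with $k_n,k'_n\in K$. By (E), almost surely the vector
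$$k_n^{-1}g_ngy_i=e^{\kappa(g_n)}k_n'gy_i$$
has norm $e^{n\omega_i(\sigma_\mu)+o(n)}$. Its component of any weight $\omega\ne\omega_i$ has norm at most $e^{n\omega(\sigma_\mu)+o(n)}$, and $\omega(\sigma_\mu)<\omega_i(\sigma_\mu)$. Hence every limit point of the lines $\mathbb Rk_n^{-1}g_ngy$ lies in $\mathbb P(W^N)$.

Suppose that such a trajectory $g_nx$ visits some compact set infinitely often. Then $k_n^{-1}g_nx$ has a limit point $hH\in X$. By continuity of the orbit map $X\to\mathbb P(W)$, we get $hy\in W^N$. Thus $h^{-1}Nh\subset H$, a contradiction.

(b) The unipotent group $N$ preserves $\mathbb Ry$, so it fixes $y$, and hence each $y_i$. By (A), $y_i$ has weight $\omega_i$. Therefore
$$\mathfrak a_H=\{Z\in\mathfrak a:\ \omega_i(Z)\text{ does not depend on }i\},\qquad \|gy_i\|=e^{\omega_i(\sigma(g,\eta_*))}\|y_i\|.$$
Replacing $g$ by $gh$ with $h\in H$ multiplies all the vectors $gy_i$ by the same scalar. It therefore changes $\sigma(g,\eta_*)$ by an element of $\mathfrak a_H$. So $\tau$ is well defined and continuous.

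For a compact set $S\subset\mathfrak a$, the Iwasawa decomposition gives $\tau^{-1}(\bar S)=K\exp(S)H/H$, which is compact. So $\tau$ is proper. ∎

## 5. Two properties of the cocycle

### The Poisson equation

Let $L(g)\ge1$ be the largest of the operator norms of $g$ and $g^{-1}$ on the spaces $V_\alpha$. It is submultiplicative and bounded by a polynomial in $\|g\|$. Thus $\mathbb EL(b)^\varepsilon<\infty$ for some $\varepsilon\in(0,1]$.

Give $\mathcal F$ the metric $\delta=\max_\alpha\delta_\alpha\le1$, where $\delta_\alpha(\eta,\eta')=\|v_\alpha(\eta)\wedge v_\alpha(\eta')\|$. For $0<s\le1$, let $[\varphi]_s$ be the $s$-Hölder constant of a function $\varphi$ on $\mathcal F$, and let $\|\varphi\|_s=\sup|\varphi|+[\varphi]_s$. Then
$$\delta_\alpha(g\eta,g\eta')\le L(g)^4\delta_\alpha(\eta,\eta'),\qquad \|\sigma(g,\cdot)\|_s\le C_sL(g)^{2s}.\tag{6}$$
Indeed, with $v=v_\alpha(\eta)$ and $v'=v_\alpha(\eta')$, the first bound follows from
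$$\delta_\alpha(g\eta,g\eta')=\frac{\|gv\wedge gv'\|}{\|gv\|\,\|gv'\|}.\tag{7}$$
For the second, choose signs so that $\|v-v'\|\le2\delta(\eta,\eta')$. Then $\|gv\|/\|gv'\|\le1+2L(g)^2\delta(\eta,\eta')$ and $\big|\log\|gv\|\big|\le\log L(g)$. Now use (5) and $\log(1+t)\le t^s/s$.

Put $Q\varphi(\eta)=\mathbb E\varphi(b\eta)$. The following contraction argument is Le Page's [LP].

**Lemma 3.** *There is $s\in(0,\varepsilon/24]$ such that every $s$-Hölder function $\varphi$ with $\int\varphi\,d\nu=0$ can be written $\varphi=\psi-Q\psi$, with $\psi$ also $s$-Hölder.*

**Proof.** Suppose $\delta_\alpha(\eta,\eta')>0$, and let $J_n=\log\big(\delta_\alpha(g_n\eta,g_n\eta')/\delta_\alpha(\eta,\eta')\big)$. By (C), the norm of $g$ on $\wedge^2V_\alpha$ is $e^{(2\chi_\alpha-\alpha)(\kappa(g))}$. So (7) and (E) give
$$\mathbb EJ_n\le-n\,\alpha(\sigma_\mu)+o(n),$$
uniformly in $\eta,\eta'$. Fix $\ell$ such that $\mathbb EJ_\ell\le-1$ for all such $\alpha,\eta,\eta'$.

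By (6), applied to $g_\ell$ and its inverse, $|J_\ell|\le4\log L(g_\ell)$. The inequality $e^t\le1+t+t^2e^{|t|}$ then gives $\mathbb Ee^{sJ_\ell}\le1-s+O(s^2)$ as $s\to0^+$, uniformly. Fix $s\le\varepsilon/24$ so small that this is at most $1-s/2$.

Iterate over blocks of $\ell$ steps, use (6) for the remaining steps, and sum over $\alpha$. This gives $C$ and $\lambda<1$ with
$$\mathbb E\,\delta(g_n\eta,g_n\eta')^s\le C\lambda^n\delta(\eta,\eta')^s.$$
Hence $[Q^n\varphi]_s\le C\lambda^n[\varphi]_s$. Since $\int Q^n\varphi\,d\nu=0$, we also have $\sup|Q^n\varphi|\le[Q^n\varphi]_s$. So $\psi=\sum_{n\ge0}Q^n\varphi$ converges in $\|\cdot\|_s$ and solves the equation. ∎

### Nondegeneracy

The next lemma is known: see [GG] for $\mathrm{SL}_n$, while the general case follows from Benoist's theorem on the limit cone [Be]. The direct proof below adapts the idea of expanding cross-ratios used in [BQ, Chapter 7].

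**Lemma 4.** *Let $\theta\in\mathfrak a^*$, and let $\phi:\mathcal F\to\mathbb R$ be continuous. If*
$$\theta(\sigma(g,\eta))=\phi(\eta)-\phi(g\eta)\tag{8}$$
*for $\mu\otimes\nu$-almost every $(g,\eta)$, then $\theta=0$.*

**Proof.** The support $\Lambda$ of $\nu$ satisfies $\Gamma\Lambda\subset\Lambda$. By continuity and the cocycle identity, (8) holds on $\Gamma\times\Lambda$.

Write $\theta=\sum c_\alpha\chi_\alpha$. Put $p_\alpha(g)=\langle gv_\alpha,v_\alpha\rangle$, and let $U\subset G$ be the nonempty Zariski-open set on which no $p_\alpha$ vanishes. Let $\pi_\alpha$ be the orthogonal projection of $V_\alpha$ onto the weight space of $\chi_\alpha-\alpha$.

Recall that $\gamma=me^Y\in\Gamma$. Since $M$ is compact, we can let $n\to\infty$ along a sequence of even integers with $m^n\to1$. As $mv_\alpha=\pm v_\alpha$, fact (C) gives, for each $g\in G$,
$$e^{-n\chi_\alpha(Y)}\gamma^ngv_\alpha=p_\alpha(g)v_\alpha+e^{-n\alpha(Y)}\big(\pi_\alpha gv_\alpha+o(1)\big).\tag{9}$$

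*The leading term of (9).* It shows that $\gamma^ng\eta_*\to\eta_*$ for $g\in U$. Take any $k\eta_*\in\Lambda$. By Zariski density there is $g\in\Gamma$ with $gk\in U$, so $\eta_*=\lim\gamma^ngk\eta_*$ lies in $\Lambda$.

Applying (8) to $(\gamma,\eta_*)$ gives $\theta(Y)=0$. Applying it to $(\gamma^ng,\eta_*)$ and passing to the limit with (5) and (9) gives
$$\sum_\alpha c_\alpha\log|p_\alpha(g)|=0\qquad(g\in\Gamma\cap U).\tag{10}$$

*The second term of (9).* For $g,h\in U$, it gives
$$\frac{p_\alpha(h\gamma^ng)}{e^{n\chi_\alpha(Y)}p_\alpha(h)p_\alpha(g)}=1+e^{-n\alpha(Y)}\big(r_\alpha(h,g)+o(1)\big),\qquad r_\alpha(h,g)=\frac{\langle h\pi_\alpha gv_\alpha,v_\alpha\rangle}{p_\alpha(h)p_\alpha(g)}.$$
If $g,h\in\Gamma\cap U$, then $h\gamma^ng\in\Gamma\cap U$ for large $n$. Take logarithms, apply (10) to these three elements, and use $\theta(Y)=0$. We obtain
$$\sum_\alpha c_\alpha e^{-n\alpha(Y)}\big(r_\alpha(h,g)+o(1)\big)=0.$$

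Suppose $\theta\ne0$. Among the roots with $c_\alpha\ne0$, let $\Pi'$ be the set of those that minimise $\alpha(Y)$. The dominant terms must cancel, so
$$\sum_{\alpha\in\Pi'}c_\alpha r_\alpha(h,g)=0.\tag{11}$$
This identity is rational in $(h,g)$. By Zariski density it holds on all of $U\times U$.

Pick $\beta\in\Pi'$. Choose root vectors $Z_\pm$ for the roots $\pm\beta$ such that $[Z_+,Z_-]$ is the coroot $\beta^\vee$. Take $h=\exp Z_+$ and $g=\exp Z_-$. Then $p_\alpha(h)=p_\alpha(g)=1$ for all $\alpha$.

The vector $gv_\alpha$ involves only the weights $\chi_\alpha-j\beta$ with $j\geq0$. So $r_\alpha(h,g)=0$ for $\alpha\ne\beta$, whereas
$$r_\beta(h,g)=\langle Z_+Z_-v_\beta,v_\beta\rangle=\chi_\beta(\beta^\vee)>0.$$
Thus (11) gives $c_\beta=0$, a contradiction. ∎

## 6. Proof of the theorem

If $H$ contains no conjugate of $N$, then $(*)$ fails, and the walk is transient by Lemma 2(a).

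Otherwise, replace $H$ by a conjugate containing $N$. If $(*)$ holds, choose one containing $A'N$. This does not change the $G$-space $X$. With $d=\dim\mathfrak a/\mathfrak a_H$, condition $(*)$ now holds exactly when $\bar\sigma_\mu=0$ and $d\le2$.

Let $x=gH$, and put $\eta_0=g\eta_*$. The proper map $\tau$ of Lemma 2(b) satisfies
$$\tau(g_nx)=\tau(x)+\bar\sigma(g_n,\eta_0).\tag{12}$$
By (5) and (E), $\tau(g_nx)/n\to\bar\sigma_\mu$ almost surely. So the walk is transient if $\bar\sigma_\mu\ne0$. If $d=0$, then $X$ is compact and we take $\Omega=X$. It remains to treat the case $\bar\sigma_\mu=0$, $d\ge1$. We verify the hypotheses of Proposition 1 by applying Lemma 3 twice, coordinate by coordinate.

*The mean.* The function $\eta\mapsto\mathbb E\bar\sigma(b,\eta)$ is $s$-Hölder by (6), and its $\nu$-integral is $\bar\sigma_\mu=0$. Write it as $\psi-Q\psi$, and set
$$\xi(g,\eta)=\bar\sigma(g,\eta)+\psi(g\eta)-\psi(\eta).$$
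Then $\mathbb E\xi(b,\eta)=0$ for every $\eta$. By (6), $\|\xi(g,\cdot)\|_s\le CL(g)^{4s}$. Since $24s\le\varepsilon$, it follows that $\sup_\eta\mathbb E|\xi(b,\eta)|^6<\infty$, and that
$$q(\eta)=\mathbb E\big[\xi(b,\eta)\xi(b,\eta)^{\mathsf T}\big]$$
is $s$-Hölder.

*The covariance.* By Lemma 4, no nonzero linear form annihilates $\xi$ almost everywhere for $\mu\otimes\nu$. So $\int q\,d\nu$ is positive definite. Choose linear coordinates on $\mathfrak a/\mathfrak a_H$ in which it equals $I$. Lemma 3 gives a Hölder, hence bounded, function $B$ with $q-I=B-QB$. This is the second identity in (1).

*Conclusion.* Start the chain of Proposition 1 at $\eta_0$ and $z_0=\tau(x)+\psi(\eta_0)$. By (12),
$$z_n=\tau(g_nx)+\psi(g_n\eta_0),$$
and $\psi$ is bounded. If $d\ge3$, then $|\tau(g_nx)|\to\infty$ almost surely, so the walk is transient. If $d\le2$, then almost surely $g_nx$ lies infinitely often in
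$$\Omega=\{x'\in X:\ |\tau(x')|\le r+\sup|\psi|\}.$$
This set is compact because $\tau$ is proper, and it does not depend on $x$. ∎

## References

[Be] Y. Benoist, *Propriétés asymptotiques des groupes linéaires*, Geom. Funct. Anal. 7 (1997), 1–47.

[BQ] Y. Benoist and J.-F. Quint, *Random Walks on Reductive Groups*, Ergebnisse der Mathematik 62, Springer, 2016.

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

[Br] C. Bruère, *Un critère de récurrence pour certains espaces homogènes*, Bull. Soc. Math. France 147 (2019), 91–121. The comparison in §1 refers to arXiv:1607.05698.

[GG] I. Ya. Goldsheid and Y. Guivarc'h, *Zariski closure and the dimension of the Gaussian law of the product of random matrices. I*, Probab. Theory Related Fields 105 (1996), 109–142.

[GL] M. I. Gordin and B. A. Lifšic, *The central limit theorem for stationary Markov processes*, Dokl. Akad. Nauk SSSR 239 (1978), 766–767.

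[HP] L. Hervé and F. Pène, *On the recurrence set of planar Markov random walks*, arXiv:1203.0446.

[La] J. Lamperti, *Criteria for the recurrence or transience of stochastic process. I*, J. Math. Anal. Appl. 1 (1960), 314–330.

[LP] É. Le Page, *Théorèmes limites pour les produits de matrices aléatoires*, Lecture Notes in Mathematics 928, Springer, 1982, 258–303.

[Lo] C. H. Lo, *On some random walk problems*, thesis, arXiv:1802.06623.

[PSV] G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, *Martingale approach to some limit theorems*, in Papers from the Duke Turbulence Conference, Duke University, 1977.
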